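\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{examp}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{Morse Coordinates for Density Estimation on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kernel density estimators lose mass near the boundary of a manifold, and a theorem of Berry and Sauer shows that consistency is restored by dividing by the integral of the kernel over a half-space. Existing derivations of the bias use coordinates in which the ambient distance is known only approximately, and must track the resulting error through the kernel. We give a short proof that uses coordinates, obtained by completing a square, in which the ambient distance is exactly the Euclidean norm and the boundary is exactly a hyperplane. The bias and variance then follow from one first-order Taylor expansion. The proof applies to every measurable kernel with exponential decay, does not require a compact manifold, and is locally uniform up to the boundary. The formulas in the original statement need some corrections, including a known mean curvature term. We prove the corrected formulas and show by example that each correction is necessary.
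\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

High-dimensional data are often modeled as samples from a density on a low-dimensional submanifold of Euclidean space. A kernel density estimator (KDE) suits this model well, because it needs only the dimension of the manifold and the ambient distances between points. When the manifold has a boundary, however, part of the kernel falls outside the data, and at boundary points the standard estimator converges to half of the true density.

Berry and Sauer \cite{BS} repaired this by normalizing the kernel over a half-space determined by the distance to the boundary. Their main theorem \cite[Theorem 3.1]{BS} asserts that the resulting estimator is consistent and gives its bias and variance. A companion result \cite[Theorem 3.2]{BS} recovers the direction of the boundary from the data. Their argument uses geodesic normal coordinates and treats the boundary as flat in those coordinates, which omits a term of the same order as the bias. Vaughn, Berry and Antil \cite{VBA} later obtained the uniform expansion, including this term, by a considerably longer analysis in semigeodesic coordinates.

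The obstacle in both approaches is that the kernel is simplest in coordinates where ambient spheres are round, while the domain is simplest in coordinates where the boundary is flat. Here we use coordinates with both properties. The squared ambient distance from the base point has a nondegenerate minimum, so Morse's lemma turns it into a sum of squares. If the square is completed first in the directions parallel to the boundary, the boundary stays flat. All of the geometry then moves into the volume element, and the one derivative of the volume element that we need takes a few lines to compute.

Section \ref{background} describes the setting and the earlier proofs. Section \ref{boundary} states the results and uses two examples to explain how they differ from the statement printed in \cite{BS}. Section \ref{discussion} discusses the scope of the method, and the Appendix contains the complete proofs.

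\section{Background}\label{background}

Throughout, $\M\subset\R^n$ is a smooth embedded submanifold of dimension $m\geq1$ with smooth, possibly empty, boundary $\partial\M$. It need not be compact or complete. The points $X_1,\dots,X_N$ are independent samples from a probability density $f$ with respect to the induced volume $dV$. The shape function $K:[0,\infty)\to[0,\infty)$ is Borel measurable and satisfies
\begin{equation}\label{decay}
K(s)\leq ae^{-cs}\quad\text{for some } a,c>0, \qquad m_0\equiv\int_{\R^m}K(\|z\|)\,dz>0 .
\end{equation}
When $\partial\M$ is empty, the standard KDE
\[ f_{h,N}(x)=\frac{1}{Nm_0h^m}\sum_{i=1}^N K\left(\frac{\|x-X_i\|}{h}\right) \]
has bias $\Oh(h^2)$ and variance $\Oh(h^{-m}/N)$. For regular kernels this goes back to \cite{CL,Hein,OG}, and Wu and Wu \cite{WWkde} proved uniform consistency for irregular kernels on closed manifolds.

Near a boundary, the closest earlier result is that of \cite{VBA}, which treats compact manifolds and $C^2$ kernels whose first two derivatives also decay exponentially. Its proof bounds the metric by comparison theorems and localizes the integral to a semigeodesic cylinder. It then expands both the ambient distance and the volume form, and simplifies the resulting integrals of the derivative of the kernel. For the indicator kernel, Wu and Wu \cite{WWlle} use normal coordinates on an extension of $\M$ and estimate the difference between the true region of integration and a model region bounded by a quadric. For the Gaussian kernel there are expansions that also allow corners and other singularities \cite{BQWZ,PT,BD}. The most recent of these, by Brosse and Dalalyan \cite{BD}, expands the chart and the exponent about a tangent cone.

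Our tool comes from the classical asymptotic theory of integrals. Lemma \ref{chart} is the usual proof of the splitting lemma, or Morse lemma with parameters \cite{GM}, \cite[Appendix C.6]{Hor}, applied to the squared distance. McClure and Wong \cite{MW} used a version of Morse's lemma for oscillatory integrals with a stationary point on the boundary. The idea of reducing the phase to an exact quadratic while a stationary point approaches an endpoint appears in Bleistein \cite{Ble}. Our contribution is to apply this device to the theorem of \cite{BS}, and to read off the geometric coefficients directly from the identity that defines the coordinates.

\section{Boundary Correction}\label{boundary}

Let $b_x=b(x)\in[0,\infty]$ be the intrinsic distance from $x$ to $\partial\M$. To define the direction of the boundary we recall one textbook fact, the existence of boundary normal coordinates \cite[Chapter 6]{Lee}: on a neighborhood of $\partial\M$ the function $b$ is smooth, and $\eta=-\nabla b$ is the unit vector that points along the shortest path to the boundary. On $\partial\M$ it is the outward normal. We set
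\[ H=\operatorname{div}\eta , \]
which is the sum of the principal curvatures in $\M$ of the level set of $b$. For example, $H=m-1$ on the boundary of the unit ball in $\R^m$. Away from $\partial\M$, the quantities $\eta$ and $H$ will only multiply exponentially small terms, so we extend them from a smaller neighborhood of $\partial\M$ in any locally bounded way.

Writing $z=(z_\perp,z_m)\in\R^{m-1}\times\R$, define the half-space moments
\[
m_0^\partial(x)=\int_{z_m\leq b_x/h}K(\|z\|)\,dz,\qquad
m_1^\partial(x)=-\int_{z_m\leq b_x/h}K(\|z\|)\,z_m\,dz,\qquad
m_0^{2,\partial}(x)=\int_{z_m\leq b_x/h}K(\|z\|)^2\,dz .
\]
By symmetry,
\begin{equation}\label{sym}
\frac{m_0}{2}\leq m_0^\partial(x)\leq m_0, \qquad m_1^\partial(x)=\int_{z_m>b_x/h}K(\|z\|)\,z_m\,dz\geq0 .
\end{equation}

\subsection{Bias, Variance and Direction to the Boundary}

\begin{thm}[KDE near the Boundary]\label{main}
Let $f\in C^2(\M)$, let $K$ satisfy \eqref{decay}, and set
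\[ f^\partial_{h,N}(x)\equiv\frac{1}{Nm_0^\partial(x)h^m}\sum_{i=1}^N K\left(\frac{\|x-X_i\|}{h}\right). \]
Then, as $h\to0$,
\begin{align}
\E\left[f^\partial_{h,N}(x)\right]-f(x)&=-h\,\frac{m_1^\partial(x)}{m_0^\partial(x)}\left(\eta_x\cdot\nabla f(x)+\frac12H(x)f(x)\right)+\Oh(h^2),\label{bias}\\
\operatorname{var}\left(f^\partial_{h,N}(x)\right)&=\frac{h^{-m}}{N}\left(\frac{m_0^{2,\partial}(x)}{m_0^\partial(x)^2}\,f(x)+\Oh(h)\right).\label{var}
\end{align}
The errors are uniform in $N$ and for $x$ in any compact subset of $\M$, which may meet $\partial\M$. In particular, $f^\partial_{h,N}(x)\to f(x)$ in mean square at every $x\in\M$ when $h\to0$ and $Nh^m\to\infty$.
\end{thm}

The proof is in the Appendix. Its idea is to parametrize $\M$ near $x$ by a map $\Psi$ from a piece of a half-space, chosen so that $\|\Psi(z)-x\|=\|z\|$. In these coordinates the estimator is an ordinary Euclidean KDE on a half-space, applied to the density $g=(f\circ\Psi)J$, where $J$ is the volume element. Its first-order bias comes from the normal derivative of $g$, and the two terms in \eqref{bias} are the two terms of the product rule.

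The hypotheses are weaker than those of \cite{BS}, which also asks that $f$ be $C^4$ and polynomially bounded, that the curvature of the boundary be bounded, and that $x$ be tangible. Uniformity means that $x$ may approach the boundary at any rate as $h\to0$. When $\partial\M$ is empty we have $m_0^\partial=m_0$ and $m_1^\partial=0$, and we recover the standard result of Section \ref{background}.

The same coordinates give the companion theorem.

\begin{thm}[Boundary Direction Estimation]\label{bde}
Under the hypotheses of Theorem \ref{main}, and with the same uniformity, the statistic
\[ \mu_{h,N}(x)\equiv\frac{1}{Nh^{m+1}}\sum_{i=1}^N K\left(\frac{\|x-X_i\|}{h}\right)(X_i-x) \]
satisfies
\[ \E[\mu_{h,N}(x)]=-\eta_xf(x)m_1^\partial(x)+\Oh\left(hf(x)+h\|\nabla f(x)\|+h^2\right). \]
\end{thm}

\subsection{Comparison with the Original Statement}

The arXiv version of \cite[Theorem 3.1]{BS} gives the bias and variance as
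\[ h\,m_1^\partial(x)\,\eta_x\cdot\nabla f(x)+\Oh(h^2) \qquad\text{and}\qquad \frac{h^{-m}}{N}\frac{m_0^{2,\partial}(x)}{m_0^\partial(x)}f(x)+\Oh(1/N), \]
and writes $\|z_\perp\|+|z_m|$ in place of $\|z\|$ in the moments. At a fixed interior point $m_1^\partial(x)$ is exponentially small, so this bias formula follows from \eqref{bias}. In general, however, the printed formulas are false. Multiplying $K$ by a constant leaves the estimator unchanged but rescales both printed coefficients, which shows that each lacks a normalizing factor. The remaining differences are forced by two examples that can be computed exactly.

\begin{examp}[Exponential Density on the Half-Line]\rm
Let $\M=[0,\infty)$, $f(y)=e^{-y}$, $K=\mathbf{1}_{[0,1]}$ and $x=0$. Then $m_0^\partial=1$, $m_1^\partial=1/2$ and $\eta_x\cdot\nabla f(x)=1$, while
\[ \E\left[f^\partial_{h,N}(0)\right]=\frac{1-e^{-h}}{h}=1-\frac h2+\Oh(h^2). \]
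The minus sign in \eqref{bias} is therefore required.
\end{examp}

\begin{examp}[Uniform Density on a Disc]\rm
Let $\M$ be the closed unit disc, $f=1/\pi$, $K=\mathbf{1}_{[0,1]}$ and $x\in\partial\M$. Then $m_0^\partial=m_0^{2,\partial}=\pi/2$, $m_1^\partial=2/3$ and $H=1$. The circle of radius $s$ about $x$ meets the disc in an arc of angle $2\arccos(s/2)$, so a sample lies within distance $h$ of $x$ with probability
\[ q=\frac1\pi\int_0^h2s\arccos(s/2)\,ds=\frac{h^2}{2}-\frac{h^3}{3\pi}+\Oh(h^5). \]
The kernel sum is binomial, and hence
\[
\E\left[f^\partial_{h,N}(x)\right]=\frac{2q}{\pi h^2}=\frac1\pi-\frac{2h}{3\pi^2}+\Oh(h^3),\qquad
\operatorname{var}\left(f^\partial_{h,N}(x)\right)=\frac{4q(1-q)}{N\pi^2h^4}=\frac1N\left(\frac{2}{\pi^2h^2}-\frac{4}{3\pi^3h}+\Oh(1)\right).
\]
Both agree with Theorem \ref{main}. The bias has order $h$ although $\nabla f=0$, so the curvature term found in \cite{VBA} cannot be dropped. The second term of the variance shows that the remainder in \eqref{var} is sharp and cannot be replaced by $\Oh(1/N)$. Finally, using $\|z_\perp\|+|z_m|$ would give $m_0^\partial=1$, and the expectation would tend to $1/2$ instead of $1/\pi$. The Gaussian computation in \cite{BS} confirms that the Euclidean norm is the one intended.
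\end{examp}

\subsection{Higher-Order Correction}

Berry and Sauer remove the first-order bias by Richardson extrapolation. Their strategy survives the corrections above, because the gradient term and the curvature term in \eqref{bias} share the factor $\lambda_h(x)\equiv h\,m_1^\partial(x)/m_0^\partial(x)$.

\begin{cor}[Uniform Second-Order Bias]\label{rich}
Let $\theta=\lambda_h(x)/\lambda_{2h}(x)$, with $\theta=0$ if $\lambda_{2h}(x)=0$. Under the hypotheses of Theorem \ref{main}, and with the same uniformity,
\[ \E\left[\frac{f^\partial_{h,N}(x)-\theta f^\partial_{2h,N}(x)}{1-\theta}\right]=f(x)+\Oh(h^2). \]
\end{cor}

Indeed, doubling $h$ does not increase $m_0^\partial$, and by \eqref{sym} it does not decrease $m_1^\partial$. Thus $\lambda_{2h}\geq2\lambda_h\geq0$, so $0\leq\theta\leq1/2$ and the weights are bounded. The first-order terms cancel because $\lambda_h=\theta\lambda_{2h}$.

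\section{Discussion}\label{discussion}

The proof is short because the change of variables is exact. Since the argument of the kernel is never perturbed, there are no derivatives of $K$ to integrate and no regularity of $K$ to assume. Since the boundary is flat, there is no curved region to approximate. The chart has a fixed radius, so the intermediate scale $h^\gamma$ and the injectivity radius used in \cite{BS} are not needed, and neither are the comparison theorems used in \cite{VBA}. Geodesics enter only through the definitions of $b_x$ and $\eta_x$.

The method has two limitations. Completing the square uses up derivatives of the embedding. This costs nothing for smooth manifolds, but makes the argument a poor route to minimal regularity assumptions on $\M$. The construction also flattens only one boundary face, so it does not cover the corners treated in \cite{PT,BD}. Finally, like the two theorems of \cite{BS}, our results use the true distance $b_x$. We make no claim about the further error caused by estimating it from the data.

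\begin{thebibliography}{99}

\bibitem{BQWZ} M. Belkin, Q. Que, Y. Wang and X. Zhou. Toward understanding complex spaces: graph Laplacians on manifolds with singularities and boundaries. arXiv:1211.6727, 2012.

\bibitem{BS} T. Berry and T. Sauer. Density estimation on manifolds with boundary. \emph{Comput. Statist. Data Anal.}, 107:1--17, 2017. Statements and numbering are quoted from arXiv:1511.08271.

\bibitem{Ble} N. Bleistein. Uniform asymptotic expansions of integrals with stationary point near algebraic singularity. \emph{Comm. Pure Appl. Math.}, 19:353--370, 1966.

\bibitem{BD} N. Brosse and A. S. Dalalyan. Boundary-layer asymptotics for Gaussian-smoothed singular measures. arXiv:2607.04514, 2026.

\bibitem{CL} R. R. Coifman and S. Lafon. Diffusion maps. \emph{Appl. Comput. Harmon. Anal.}, 21:5--30, 2006.

\bibitem{GM} D. Gromoll and W. Meyer. On differentiable functions with isolated critical points. \emph{Topology}, 8:361--369, 1969.

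\bibitem{Hein} M. Hein. \emph{Geometrical Aspects of Statistical Learning Theory}. PhD thesis, TU Darmstadt, 2005.

\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{Lee} J. M. Lee. \emph{Introduction to Riemannian Manifolds}, second edition. Springer, 2018.

\bibitem{MW} J. P. McClure and R. Wong. Multidimensional stationary phase approximation: boundary stationary point. \emph{J. Comput. Appl. Math.}, 30:213--225, 1990.

\bibitem{OG} A. Ozakin and A. Gray. Submanifold density estimation. In \emph{Advances in Neural Information Processing Systems 22}, 2009.

\bibitem{PT} S. Pal and D. Tewodrose. Manifolds with kinks and the asymptotic behavior of the graph Laplacian operator with Gaussian kernel. arXiv:2507.07751, 2025.

\bibitem{VBA} R. Vaughn, T. Berry and H. Antil. Diffusion maps for embedded manifolds with boundary with applications to PDEs. arXiv:1912.01391, 2019.

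\bibitem{WWlle} H.-T. Wu and N. Wu. When locally linear embedding hits boundary. arXiv:1811.04423, 2018.

\bibitem{WWkde} H.-T. Wu and N. Wu. Strong uniform consistency with rates for kernel density estimators with general kernels on manifolds. arXiv:2007.06408, 2020.

\end{thebibliography}

\appendix
\renewcommand{\thethm}{A.\arabic{thm}}

\section{Proofs in Morse Coordinates}

By compactness, it suffices to prove each estimate uniformly for $x$ in a neighborhood of an arbitrary point $p\in\M$. We write $B(x,r)$ for the open ball in $\R^n$. The only global property of $\M$ that we use is that every neighborhood of $p$ in $\M$ contains $\M\cap B(p,\rho)$ for some $\rho>0$. This is part of the definition of an embedding, and it takes the place of tangibility in \cite{BS}.

\begin{lem}[Morse Coordinates]\label{chart}
Let $p\in\partial\M$. There is $r>0$ such that, for every $x\in\M$ near $p$, there are a number $d_x\in[0,r)$ and a smooth embedding $\Psi=\Psi_x:\{z\in\R^m:\|z\|<r\}\to\R^n$ with the following properties.
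\begin{enumerate}
\item[(i)] $\|\Psi(z)-x\|=\|z\|$.
\item[(ii)] $\Psi$ maps $D_x\equiv\{\|z\|<r,\ z_m\leq d_x\}$ onto $\M\cap B(x,r)$.
\item[(iii)] On $D_x$, the function $b\circ\Psi$ depends only on $z_m$, is strictly decreasing, and vanishes at $z_m=d_x$.
\end{enumerate}
Each derivative of $\Psi$ is bounded uniformly in $x$ and $z$, and the sets $\Psi(D_x)$ lie in one compact subset of $\M$. If $p$ is an interior point, the same holds without (iii), with $d_x=b_x\geq r$.
\end{lem}

\begin{proof}
Choose a chart $(u,t)\in\R^{m-1}\times\R$ centered at $p\in\partial\M$ with $t=-b$. (If $m=1$, omit $u$ throughout.) Its inverse extends across $t=0$ to a smooth embedding $Y$ of a neighborhood of $0\in\R^m$ into $\R^n$. For a parameter $w=(u_0,t_0)$, put
\[ F(u,t)=\|Y(u,t)-Y(w)\|^2 . \]
All functions below are defined, and jointly smooth in $(w,u,t)$, near the origin.

At $(u,t)=w$, the function $F$ and its gradient vanish, and the Hessian $2DY^\top DY$ is positive definite. By the implicit function theorem, $\partial_uF=0$ has a unique small solution $u=\gamma(t)$, and $\gamma(t_0)=u_0$. Apply Taylor's formula with integral remainder, first to $F$ in the variable $u$ about $\gamma(t)$, and then to $F(\gamma(t),t)$ about $t_0$. This gives
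\[ F(u,t)=(u-\gamma(t))^\top A(u,t)\,(u-\gamma(t))+\alpha(t)\,(t-t_0)^2 , \]
with $A$ symmetric. Here $A(w)=\frac12\partial_u^2F(w)$ is positive definite and $\alpha(t_0)=\|DY(w)(\gamma'(t_0),1)\|^2>0$. Both therefore have smooth positive square roots near the origin, and we define
\[ z_\perp=A(u,t)^{1/2}(u-\gamma(t)),\qquad z_m=\alpha(t)^{1/2}(t-t_0). \]
Then $F=\|z\|^2$, and $z_m$ does not depend on $u$.

At $(u,t)=w$ the derivative of $(u,t)\mapsto z$ is block triangular, with invertible diagonal blocks $A^{1/2}$ and $\alpha^{1/2}$. By the inverse function theorem there is a small open cube $Q$ about $0$, with closure in the domain of $Y$, such that $(w,u,t)\mapsto(w,z)$ is a diffeomorphism of $Q\times Q$ onto an open set and $\partial z_m/\partial t>0$ there. Choose $r$ so small that this open set contains $\{\|w\|\leq r,\ \|z\|\leq r\}$ and that $\M\cap B(p,2r)\subset Y(Q\cap\{t\leq0\})$.

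For $x=Y(w)$ with $t_0\leq0$, let $\Psi(z)=Y(u,t)$, and let $d_x=-\alpha(0)^{1/2}t_0$ be the value of $z_m$ at $t=0$. For $x$ near $p$, the numbers $\|w\|$, $\|x-p\|$ and $d_x$ are all less than $r$. Now (i) is the identity $F=\|z\|^2$. Since $z_m$ is a strictly increasing function of $t$, the condition $t\leq0$ is equivalent to $z_m\leq d_x$, and (ii) and (iii) follow. The derivative bounds hold because $\Psi$ is smooth in $(w,z)$ on a compact set, and $\Psi(D_x)\subset Y(\overline Q\cap\{t\leq0\})$.

For interior $p$, use any chart, omit the restrictions $t\leq0$ and $t_0\leq0$, and take $r$ smaller than a positive lower bound for $b$ near $p$.
\end{proof}

Everything else we need about $\Psi$ follows from (i)--(iii). Subscripts on $\Psi$ will denote partial derivatives, and $J=\det(\Psi_i\cdot\Psi_j)^{1/2}$ is the volume element.

\begin{lem}\label{jet}
We have $J(0)=1$. If $p\in\partial\M$, then also
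\[ \Psi_m(0)=\eta_x,\qquad \partial_mJ(0)=\tfrac12H(x),\qquad d_x\leq b_x\leq d_x+\Oh(d_x^3). \]
\end{lem}

\begin{proof}
Differentiating $\|\Psi(z)-x\|^2=\|z\|^2$ two and three times at $z=0$, where $\Psi=x$, gives
\[ \Psi_i\cdot\Psi_j=\delta_{ij},\qquad \Psi_{ii}\cdot\Psi_m+2\,\Psi_{im}\cdot\Psi_i=0 . \]
Thus $J(0)=1$, and the case $i=m$ gives $\Psi_{mm}\cdot\Psi_m=0$ at $z=0$. By (iii), the vectors $\Psi_i$ with $i<m$ are orthogonal to $\eta\circ\Psi$ throughout $D_x$, and $b$ decreases in the direction $\Psi_m$. Hence $\Psi_m(0)=\eta_x$. At $z=0$ the formula for the derivative of a determinant now yields
\[
\partial_mJ=\sum_{i\leq m}\Psi_{im}\cdot\Psi_i
=-\frac12\sum_{i<m}\Psi_{ii}\cdot\eta_x
=\frac12\sum_{i<m}\Psi_i\cdot\partial_i(\eta\circ\Psi)
=\frac12\operatorname{div}\eta .
\]
The third equality is the derivative of $\Psi_i\cdot(\eta\circ\Psi)=0$. In the fourth, the term $i=m$ of the divergence vanishes because $\|\eta\|=1$.

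A point of $\partial\M$ either lies outside $B(x,r)$ or has $z_m=d_x$. In both cases its ambient distance from $x$ is at least $d_x$, so $b_x\geq d_x$. Conversely, the curve $s\mapsto\Psi(0,s)$, $0\leq s\leq d_x$, joins $x$ to $\partial\M$ within $\M$. Its speed is $1+\Oh(s^2)$, since $\|\Psi_m\|=1$ and $\Psi_{mm}\cdot\Psi_m=0$ at $s=0$. Its length is therefore $d_x+\Oh(d_x^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\[ I_h[K]\equiv h^{-m}\int_\M K\left(\frac{\|x-y\|}{h}\right)f(y)\,dV(y). \]
Since $f$ is a probability density, the points with $\|x-y\|\geq r$ contribute at most $ah^{-m}e^{-cr/h}$. On the rest of $\M$ substitute $y=\Psi(hz)$. With $g=(f\circ\Psi)J$, properties (i) and (ii) give
\begin{equation}\label{flat}
I_h[K]=\int_{D_x/h}K(\|z\|)\,g(hz)\,dz+\Oh\left(h^{-m}e^{-cr/h}\right).
\end{equation}

The domain $D_x/h$ is contained in the half-space $\{z_m\leq b_x/h\}$. The difference is covered by the region $\|z\|\geq r/h$ and, if $p\in\partial\M$, the slab $d_x/h<z_m\leq b_x/h$, which has width $\Oh(d_x^3/h)$ by Lemma \ref{jet}. By \eqref{decay},
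\[ (1+\|z\|)K(\|z\|)=\Oh\left(e^{-c|z_m|/2}\,e^{-c\|z_\perp\|/4}\right). \]
The integral of this function over the first region is exponentially small in $1/h$. Its integral over the slab is $\Oh\left(h^2(d_x/h)^3e^{-cd_x/(2h)}\right)=\Oh(h^2)$. Since $K(\|z\|)z_\perp$ is odd in $z_\perp$, we obtain
\begin{equation}\label{moments}
\int_{D_x/h}K(\|z\|)\,dz=m_0^\partial(x)+\Oh(h^2),\qquad
\int_{D_x/h}K(\|z\|)\,z\,dz=-m_1^\partial(x)\,e_m+\Oh(h^2),
\end{equation}
where $e_m$ is the last coordinate vector.

The set $D_x$ is convex and contains $0$, so $g(hz)=f(x)+hz\cdot\nabla g(0)+\Oh(h^2\|z\|^2)$ on $D_x/h$. Inserting this into \eqref{flat} and using \eqref{moments} gives
\begin{equation}\label{expansion}
I_h[K]=m_0^\partial(x)f(x)-h\,m_1^\partial(x)\,\partial_mg(0)+\Oh(h^2).
\end{equation}
If $p\in\partial\M$, then Lemma \ref{jet} and the product rule give
\[ \partial_mg(0)=\eta_x\cdot\nabla f(x)+\tfrac12H(x)f(x). \]
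If $p$ is interior, then $b_x\geq r$, so $m_1^\partial(x)$ is exponentially small by \eqref{sym}, and the same substitution changes \eqref{expansion} only by $\Oh(h^2)$. Dividing by $m_0^\partial(x)\geq m_0/2$ proves \eqref{bias}.

For the variance, independence gives the exact formula
\begin{equation}\label{exactvar}
\operatorname{var}\left(f^\partial_{h,N}(x)\right)=\frac{I_h[K^2]-h^mI_h[K]^2}{Nh^m\,m_0^\partial(x)^2}.
\end{equation}
The kernel $K^2$ also satisfies \eqref{decay}, so \eqref{expansion} gives $I_h[K^2]=m_0^{2,\partial}(x)f(x)+\Oh(h)$. Since $h^mI_h[K]^2=\Oh(h)$, this proves \eqref{var}. The mean squared error is therefore $\Oh(h^2+h^{-m}/N)$, which proves consistency.
\end{proof}

If $f\in C^k(\M)$, a longer Taylor expansion of $g$ in \eqref{flat} gives
\[ I_h[K]=\sum_{|\nu|<k}h^{|\nu|}\,\frac{\partial^\nu g(0)}{\nu!}\int_{z_m\leq d_x/h}K(\|z\|)\,z^\nu\,dz+\Oh(h^k), \]
where $\nu$ runs over multi-indices. Applied to $K^2$ with $k=m$ and inserted into \eqref{exactvar}, this supplies the terms that must be kept if one wants the variance with a remainder $\Oh(1/N)$.

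\begin{proof}[Proof of Theorem \ref{bde}]
Since $sK(s)$ also decays exponentially, the substitution that gave \eqref{flat} gives
\[ \E[\mu_{h,N}(x)]=\int_{D_x/h}K(\|z\|)\,\frac{\Psi(hz)-x}{h}\,g(hz)\,dz+\Oh(h^2). \]
The quotient in the integrand has norm $\|z\|$ and equals $D\Psi(0)z+\Oh(h\|z\|^2)$. Also $\|\nabla g(0)\|=\Oh(f(x)+\|\nabla f(x)\|)$, so
\[ \frac{\Psi(hz)-x}{h}\,g(hz)=f(x)\,D\Psi(0)z+\Oh\left(h\|z\|^2\left(f(x)+\|\nabla f(x)\|\right)+h^2\|z\|^3\right). \]
By \eqref{moments}, the first term integrates against the kernel to $-f(x)m_1^\partial(x)\Psi_m(0)+\Oh(h^2)$, and the second integrates to the stated error. If $p\in\partial\M$, then $\Psi_m(0)=\eta_x$. If $p$ is interior, then $m_1^\partial(x)$ is exponentially small, and $\Psi_m(0)$ may be replaced by $\eta_x$ with error $\Oh(h^2)$.
\end{proof}

\end{document}
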